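\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbf 1}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Conditional limit theorems for open intermittent maps\\ via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Su recently found the limit laws of Birkhoff sums for Liverani--Saussol--Vaienti maps conditioned on avoiding a hole. We give a short, self-contained proof of their theorems, for the same holes, initial measures and observables. Operator renewal theory is replaced by two elementary inequalities for words, both of which come from the convexity of the branches.
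\end{abstract}

\tableofcontents

\section{Introduction}

A dynamical system becomes open when part of its phase space is declared a hole and each orbit is discarded on arriving there. The mathematical study of such systems goes back to Pianigiani and Yorke \cite{PY}. A basic problem is to describe a Birkhoff sum of length $n$ along the orbits that are still present at time $n$.

The Liverani--Saussol--Vaienti (LSV) maps \cite{LSV}, indexed by $\alpha\in(0,1)$, are standard models of intermittency. Without a hole, their H\"older observables obey Gaussian or stable limit laws \cite{Young,Gouezel}. For open systems with a spectral gap, a central limit theorem also holds after conditioning on survival \cite{AFGNV}.

A hole away from the neutral fixed point leads to different behavior. Demers and Fernandez \cite{DF} proved polynomial escape for cylinder holes, using bounded distortion and exponential escape for an induced map. Su \cite{Su} treated non-Markov holes by maximal large deviations. Bunimovich and Su \cite{BS} expanded the survival probability for small holes by developing an open operator renewal theory. Motivated by the simulations of Brevitt and Klages \cite{BK}, Duvall \cite{Duvall} obtained a limit law for the number of returns of a surviving orbit, and bounds for conditional expectations, under hypotheses on the killed induced operators.

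The conditional distribution of the Birkhoff sums was determined by Wang and Su \cite{WS}, who also showed that the limit is not stable. Their proof, the only one we know, rests on a decay estimate for open renewal operators on $\mathrm{BV}$ \cite[Proposition 4.1]{WS}. That estimate is imported from \cite[Lemma 12]{BS}, where it is derived from Lasota--Yorke inequalities and a spectral perturbation analysis for small holes. We give an elementary proof of the following results of \cite{WS}.
\begin{enumerate}
\item Theorem \ref{average}: the limit of the Birkhoff averages;
\item Theorem \ref{main}, the main theorem: the limit law, for both regular and singular observables;
\item Theorem \ref{bounded}: the bound on conditional expectations.
\end{enumerate}

The proof is simpler in the following respects.
\begin{enumerate}
\item It uses no induced map, function space, spectral theory or distortion estimate. Each word is weighted by the derivative at $1/2$ of its inverse branch. By concavity, the words that avoid the hole have finite total weight, and weights are submultiplicative when a word is cut at the letter $1$. One induction turns these two facts into the required decay rate.
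\item The initial density enters this estimate only through its supremum on one interval.
\item One argument covers bounded and unbounded densities, and regular and singular observables.
\item The limit law extends to $\alpha\ge1$ with no change in the proof.
\end{enumerate}

Several ideas are borrowed. The decomposition of a surviving orbit at its last entry to the neutral branch, the function $J_\mu$, and the passage from a Pareto variable to the limit law by a Riemann sum are those of \cite{WS}; a similar decomposition appears in \cite{Duvall}. The use of convex branches to obtain monotone densities is due to Lasota and Yorke \cite{LY}, and is also central to \cite{LSV}. Sorting words by the first occurrence of a pattern is classical \cite{GO}. Our induction is a form of the one-big-jump principle for defective renewal sequences \cite{CNW}, a principle that also underlies \cite{DF}. No result from these papers is used in the proofs.

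Section \ref{notation} fixes notation and Section \ref{results} contains the statements. The estimate that replaces renewal theory is proved in Section \ref{words}, and the theorems are deduced in Section \ref{proofs}. The Appendix concerns $\alpha\geq1$.

\section{Notation and conventions}\label{notation}
\begin{enumerate}
\item $\Leb$ is Lebesgue measure. Sets and functions are measurable, and $\nu(f)$ stands for $\int f\,d\nu$.
\item $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, where $C$ depends only on the map, the hole, the initial measure and the observable. $A\asymp B$ means $A\lesssim B\lesssim A$, and $A\sim B$ means $A/B\to1$.
\item A word is a finite, possibly empty, string $w$ of zeros and ones. Its length is $|w|$, and $0^j$ is the word of $j$ zeros.
\item $\longrightarrow_d$ denotes convergence in distribution. We use two textbook facts about a sequence $X_n\longrightarrow_d X$. If $\Phi$ is almost surely continuous at $X$, then $\Phi(X_n)\longrightarrow_d\Phi(X)$. If $X_n'-X_n\to0$ in probability, then $X_n'\longrightarrow_d X$.
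\end{enumerate}

\section{Main results}\label{results}

Fix $0<\alpha<1$. The LSV map is
\[
T(x)=\begin{cases}x(1+2^\alpha x^\alpha),&0\le x\le 1/2,\\ 2x-1,&1/2<x\le1.\end{cases}
\]
The following two assumptions are in force throughout. The hole $H\subset(0,1]$ has nonempty interior and $\inf H>0$. The initial probability measure $\mu$ has a density $h$ such that, for some $0\le\beta<1$ and $\varepsilon_0>0$,
\begin{equation}\label{h}
0<\operatorname*{ess\,inf}_{0<x<\varepsilon_0}x^\beta h(x)\le\operatorname*{ess\,sup}_{0<x<1}x^\beta h(x)<\infty .
\end{equation}
The survival sets, conditional measures and Birkhoff sums are
\[
E_n^H:=\{x:T^jx\notin H\text{ for }1\le j\le n\},\qquad
\mu_n^H:=\mu(\,\cdot\mid E_n^H),\qquad S_nf:=\sum_{j=0}^{n-1}f\circ T^j .
\]

\begin{theorem}[Birkhoff averages]\label{average}
If $f:[0,1]\to\mathbb R$ is bounded and continuous at $0$, then $\mu_n^H\bigl(|S_nf/n-f(0)|\bigr)\to0$. In particular, under $\mu_n^H$, the average $S_nf/n$ tends to $f(0)$ in probability and in expectation.
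\end{theorem}

To state the limit law, put $c_\alpha:=(\alpha2^\alpha)^{-1/\alpha}$ and
\begin{gather*}
J_\mu(t):=\mu([0,t])+\sum_{s\ge0}\mu\Bigl(E_s^H\cap\Bigl\{x:\frac12<T^sx\le\frac{1+t}2\Bigr\}\Bigr),\qquad 0<t\le1,\\
G_{\gamma/\alpha}(u):=\int_0^1(u-t)^{-\gamma/\alpha}\,dt,\qquad u>1.
\end{gather*}
Let $U$ be a random variable with $\mathbb P(U>u)=u^{-(1-\beta)/\alpha}$ for $u\ge1$.

\begin{theorem}[Conditional limit law]\label{main}
Let $g:(0,1]\to\mathbb R$ satisfy $g(x)=ax^\gamma+o(x^\gamma)$ as $x\downarrow0$, where $a\ne0$ and $\gamma\ne0$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $0<\beta<1$, and for all $\lambda>0$,
\begin{equation}\label{murv}
\lim_{t\downarrow0}\frac{\mu([0,\lambda t])}{\mu([0,t])}=\lambda^{1-\beta}.
\end{equation}
\item $\beta=0$, $\gamma<\alpha$, $g$ is bounded on $[\varepsilon,1]$ for each $0<\varepsilon<1$, and for all $\lambda>0$,
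\begin{equation}\label{jrv}
\lim_{t\downarrow0}\frac{J_\mu(\lambda t)}{J_\mu(t)}=\lambda .
\end{equation}
\end{enumerate}
Then
\[
n^{\gamma/\alpha-1}S_ng\longrightarrow_d a c_\alpha^\gamma\,G_{\gamma/\alpha}(U)\quad\text{under }\mu_n^H .
\]
\end{theorem}

For $\beta=0$ and $\gamma\geq\alpha$, the sums stay bounded on average.

\begin{theorem}\label{bounded}
Let $\beta=0$. If $f:[0,1]\to\mathbb R$ is bounded and $f(x)-f(0)=O(x^\gamma)$ as $x\downarrow0$ for some $\gamma\ge\alpha$, then $\sup_{n\ge1}\mu_n^H\bigl(S_n|f-f(0)|\bigr)<\infty$.
\end{theorem}

Condition \eqref{jrv} is automatic in the following situation.

\begin{corollary}\label{bv}
Let $\beta=0$ and assume \eqref{murv}. Suppose that $H$ is a finite union of intervals and that $h$ has bounded variation on $[\varepsilon,1]$ for each $0<\varepsilon<1/2$. Then \eqref{jrv} holds, so Theorem \ref{main} applies to every $g$ as in its case \textup{(b)}.
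\end{corollary}

\begin{remark}
With $\gamma>0$ and $g=f-f(0)$, Theorem \ref{main} gives both parts of \cite[Theorem 3.2]{WS}. With $\gamma<0$ and $g=f$, it gives both parts of \cite[Theorem 3.4]{WS}. The other three statements are Theorems 3.1 and 3.3 and Corollary 3.5 of \cite{WS}.
\end{remark}

\section{Inverse branches and forbidden words}\label{words}

From now on we ignore the null set $\{0\}$ and write
\[
Y:=(1/2,1],\qquad p:=1/\alpha,\qquad q:=(1-\beta)/\alpha .
\]
The goal of this section is Proposition \ref{density}, which bounds the surviving density on $Y$.

\subsection{Inverse branches and tail asymptotics}

Let $\phi_0:[0,1]\to[0,1/2]$ be the inverse of the left branch of $T$, and let $\phi_1(y):=(1+y)/2$. Put $z_k:=\phi_0^k(1)$, so that $z_0=1$ and $z_1=1/2$. The relation $z_k=z_{k+1}(1+2^\alpha z_{k+1}^\alpha)$ shows that $z_k\downarrow0$, and then that $z_{k+1}^{-\alpha}-z_k^{-\alpha}\to\alpha2^\alpha$. Therefore
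\begin{equation}\label{z}
z_k\sim c_\alpha k^{-p},\qquad z_k-z_{k+1}=2^\alpha z_{k+1}^{1+\alpha}\lesssim(k+1)^{-p-1}.
\end{equation}

For a word $w=w_0\cdots w_{n-1}$, define
\[
\phi_w:=\phi_{w_0}\circ\cdots\circ\phi_{w_{n-1}},\qquad I_w:=\phi_w((0,1]),\qquad d(w):=\phi_w'(1/2).
\]
The empty word corresponds to the identity. The interval $I_w$ consists of the points whose itinerary $(\1_Y(T^jx))_{j\ge0}$ begins with $w$. In particular $I_{0^k}=(0,z_k]$.

Both $\phi_0$ and $\phi_1$ are increasing, concave and $C^1$, hence so is every $\phi_w$. Thus
\begin{equation}\label{concave}
\phi_w'\ge d(w)\ \text{ on }[0,1/2],\qquad \phi_w'\le d(w)\ \text{ on }[1/2,1].
\end{equation}
Since $\phi_1$ takes values in $[1/2,1]$ and $\phi_1'\le1$, the chain rule and the second inequality give
\begin{equation}\label{cut}
d(w1w')\le d(w)\,d(w')\qquad\text{for all words }w,w'.
\end{equation}
Since $\phi_0^j$ maps $[z_2,z_1]\subset[0,1/2]$ onto $[z_{j+2},z_{j+1}]$, the first inequality and \eqref{z} give
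\begin{equation}\label{zeros}
d(0^j)\le\frac{z_{j+1}-z_{j+2}}{z_1-z_2}\lesssim(j+1)^{-p-1}.
\end{equation}

\subsection{Holes and forbidden words}

Distinct points of $(0,1]$ have distinct itineraries. Otherwise the distance between their orbits would never decrease and would double at each visit to $Y$, and there are infinitely many such visits because $z_k\downarrow0$. Hence the intervals $I_w$ that contain a given interior point of $H$ shrink to that point, and one of them, say $I_{v'}$, lies in $H$. Fix the word $v:=0v'$. It satisfies
\[
I_v\subset(0,1/2],\qquad T(I_v)\subset H .
\]
Let $W$ be the set of words that do not contain $v$ as a block of consecutive letters. Any block of a word in $W$ is again in $W$. If $v$ occurs within the first $n$ letters of the itinerary of $x$, then $T^jx\in H$ for some $1\le j\le n$. Consequently
\begin{equation}\label{cover}
E_n^H\subset\bigcup_{w\in W,\ |w|=n}I_w .
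\end{equation}
Define
\[
D_n:=\sum_{w\in W,\ |w|=n}d(w),\qquad D:=\sum_{n\ge0}D_n .
\]

\begin{lemma}\label{summable}
$D<\infty$.
\end{lemma}

\begin{proof}
Suppose that $x\in I_{wv}$ with $w\in W$, and let $i\ge0$ be the position at which $v$ first occurs in the itinerary of $x$. Then $i\le|w|$, and $|w|<i+|v|$ because $w$ does not contain $v$. As $x$ and $|w|$ determine $w$, each point belongs to at most $|v|$ of the intervals $I_{wv}$, $w\in W$. Moreover $I_{wv}=\phi_w(I_v)$ and $I_v\subset(0,1/2]$. So \eqref{concave} yields
\[
D\cdot\Leb(I_v)\le\sum_{w\in W}\Leb(I_{wv})\le|v|. \qedhere
\]
\end{proof}

\subsection{Decay of the surviving density}

\begin{lemma}\label{decay}
$D_n\lesssim(n+1)^{-p-1}$.
\end{lemma}

\begin{proof}
Let $n\ge8$. In a word of length $n$, call a position \emph{central} if it has at least $n/4$ letters on each side. The central positions are consecutive, and there are at least $n/2-2\ge n/4$ of them. We sort the words of length $n$ in $W$ into two classes.

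If some central letter is $1$, the word is $w1w'$ with $w,w'\in W$ and $|w|,|w'|\ge n/4$. Its weight is at most $d(w)d(w')$ by \eqref{cut}.

If all central letters are $0$, the word has one of the forms
\[
w\,1\,0^j\,1\,w',\qquad w\,1\,0^j,\qquad 0^j\,1\,w',\qquad 0^j,
\]
with $w,w'\in W$ and $j\ge n/4$. In each form, $j$ is determined by $n$ and the remaining words. By \eqref{cut}, this class has total weight at most $(D+1)^2\sup_{j\ge n/4}d(0^j)$.

Lemma \ref{summable} and \eqref{zeros} now give a constant $C$ such that
\[
D_n\le Cn^{-p-1}+\sum_{\substack{i+k=n-1\\ i,k\ge n/4}}D_iD_k .
\]
Put $M_n:=\max_{i\le n}i^{p+1}D_i$. In the last sum $D_i\le(4/n)^{p+1}M_{n-1}$, so
\[
n^{p+1}D_n\le C+4^{p+1}M_{n-1}\sum_{k\ge n/4}D_k .
\]
By Lemma \ref{summable}, there is $n_0\ge 8$ such that the right side is at most $C+M_{n-1}/2$ for all $n>n_0$. By induction, $M_n\le\max\{M_{n_0},2C\}$ for all $n$.
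\end{proof}

\begin{proposition}\label{density}
For all $n\ge0$ and $B\subset Y$,
\[
\mu(E_n^H\cap T^{-n}B)\lesssim(n+1)^{-q-1}\,\Leb(B).
\]
\end{proposition}

\begin{proof}
Let $|w|=n$. Since $\phi_1\ge\phi_0$, the set $I_w\cap T^{-n}B=\phi_w(B)$ lies to the right of $\phi_0^n(1/2)=z_{n+1}$. There $h\lesssim z_{n+1}^{-\beta}\lesssim(n+1)^{\beta p}$ almost everywhere. Also $\Leb(\phi_w(B))\le d(w)\Leb(B)$ by \eqref{concave}. Summing over $w$ by means of \eqref{cover}, we get
\[
\mu(E_n^H\cap T^{-n}B)\lesssim(n+1)^{\beta p}D_n\,\Leb(B).
\]
Apply Lemma \ref{decay} and note that $p-\beta p=q$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Decomposition of \texorpdfstring{$E_n^H$}{the survival set}}

Define measures on $(0,1]$ by $\rho_0:=\mu$ and
\[
\rho_s(B):=\mu\bigl(E_{s-1}^H\cap\{x:T^{s-1}x\in Y,\ T^sx\in B\}\bigr),\qquad s\ge1 .
\]
Proposition \ref{density}, applied to $\phi_1(B)$, and the definition of $J_\mu$ give
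\begin{equation}\label{rho}
\rho_s(B)\lesssim s^{-q-1}\Leb(B)\quad(s\ge1),\qquad J_\mu(t)=\sum_{s\ge0}\rho_s((0,t]).
\end{equation}
Together with \eqref{h}, this shows that
\begin{equation}\label{J}
J_\mu(t)=\mu([0,t])+O(t),\qquad J_\mu(t)\asymp\mu([0,t])\asymp t^{1-\beta}.
\end{equation}

For $n\ge1$, let $\sigma_n(x)$ be the largest $s\in\{1,\dots,n\}$ with $T^{s-1}x\in Y$, or $0$ if there is none. Put $y_n(x):=T^{\sigma_n(x)}x$. The letters of the itinerary at positions $\sigma_n,\dots,n-1$ are zeros, so
\begin{equation}\label{laminar}
T^jx\le z_{n-j}\qquad\text{for }\sigma_n\le j\le n .
\end{equation}
Fix $m\ge1$ with $z_m<\inf H$, and set $t_n:=z_{n+m}\sim c_\alpha n^{-p}$.

\begin{lemma}\label{entry}
For $0\le s\le n$ and $B\subset(0,1]$,
\[
\mu\bigl(E_n^H\cap\{\sigma_n=s,\ y_n\in B\}\bigr)\le\rho_s\bigl(B\cap(0,z_{n-s}]\bigr),
\]
with equality if $B\subset(0,t_n]$. In particular, $\mu(E_n^H)\ge\mu((0,t_n])\gtrsim n^{-q}$.
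\end{lemma}

\begin{proof}
The inequality follows from \eqref{laminar} and the definition of $\rho_s$. Conversely, if $T^sx\le t_n$, then $T^jx\le z_m$ for $s\le j\le n$, so the orbit meets neither $H$ nor $Y$ at these times. Thus, when $B\subset(0,t_n]$, every point counted by $\rho_s(B)$ belongs to the set on the left. For the last assertion, take $s=0$ and $B=(0,t_n]$.
\end{proof}

\begin{proposition}\label{tight}
For every integer $K\ge0$,
\[
\limsup_{n\to\infty}\mu_n^H(\sigma_n>K)\lesssim(K+1)^{-q}.
\]
If $\beta>0$, then $\mu_n^H(\sigma_n>0)\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{entry}, \eqref{rho} and \eqref{z}, and after splitting the sum at $s=n/2$,
\[
\mu_n^H(\sigma_n>K)\lesssim n^q\sum_{K<s\le n}s^{-q-1}(n-s+1)^{-p}
\lesssim n^{q-p}(K+1)^{-q}+\frac1n\sum_{j=1}^nj^{-p}.
\]
The last term tends to $0$. Finally $q\le p$, with strict inequality when $\beta>0$.
\end{proof}

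\subsection{Proof of Theorem \ref{average}}

\begin{proof}
Let $\omega(t):=\sup_{0\le x\le t}|f(x)-f(0)|$. By \eqref{laminar},
\[
\Bigl|\frac{S_nf}{n}-f(0)\Bigr|\le\omega(1)\frac{\sigma_n}{n}+\frac1n\sum_{k=1}^n\omega(z_k).
\]
The second term tends to $0$ because $\omega(z_k)\to0$. For the first, we have $\mu_n^H(\sigma_n/n)\le K/n+\mu_n^H(\sigma_n>K)$ for every $K$. Hence $\mu_n^H(\sigma_n/n)\to0$ by Proposition \ref{tight}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection*{Scheme of proof}
Define $U_n:=(t_n/y_n)^\alpha$, so that $y_n=U_n^{-p}t_n$.
\begin{enumerate}
\item The variable $U_n$ converges in distribution to $U$.
\item After time $\sigma_n$, the Birkhoff sum is asymptotically a Riemann sum for $G_{\gamma/\alpha}(U_n)$.
\item The part before time $\sigma_n$ is negligible, and the theorem follows.
\end{enumerate}

\subsubsection*{Step 1: the Pareto limit}

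\begin{lemma}\label{pareto}
In both cases of Theorem \ref{main}, $U_n\longrightarrow_d U$ under $\mu_n^H$.
\end{lemma}

\begin{proof}
In both cases $J_\mu(\lambda t)/J_\mu(t)\to\lambda^{1-\beta}$ as $t\downarrow0$. This is the hypothesis in (b), and in (a) it holds because $J_\mu(t)\sim\mu([0,t])$ by \eqref{J}. Fix $u\ge1$. The equality case of Lemma \ref{entry}, together with \eqref{rho} and $J_\mu(t_n)\asymp n^{-q}$, gives
\begin{equation}\label{tail}
\begin{aligned}
\mu\bigl(E_n^H\cap\{U_n\ge u\}\bigr)&=\sum_{s=0}^n\rho_s\bigl((0,u^{-p}t_n]\bigr)\\
&=J_\mu(u^{-p}t_n)+O(n^{-q}t_n)=\bigl(u^{-q}+o(1)\bigr)J_\mu(t_n).
\end{aligned}
\end{equation}

Next, for fixed $K$ and $n>K$, Lemma \ref{entry} gives
\[
\mu_n^H(U_n<1)\lesssim\mu_n^H(\sigma_n>K)+n^q\sum_{s=0}^K\rho_s\bigl((t_n,z_{n-s}]\bigr).
\]
Every $\rho_s$ has density $O(x^{-\beta})$, and $z_{n-s}\sim t_n$ for fixed $s$. So each term of the sum is $O(z_{n-s}^{1-\beta}-t_n^{1-\beta})=o(n^{-q})$. Letting $n\to\infty$ and then $K\to\infty$, we obtain $\mu_n^H(U_n<1)\to0$ from Proposition \ref{tight}.

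Now \eqref{tail} with $u=1$ shows that $\mu(E_n^H)\sim J_\mu(t_n)$. Dividing \eqref{tail} by $\mu(E_n^H)$ gives $\mu_n^H(U_n\ge u)\to u^{-q}$ for every $u\ge1$.
\end{proof}

\subsubsection*{Step 2: the sum along the neutral branch}

\begin{lemma}\label{riemann}
Fix an integer $s\ge0$ and numbers $1<u_1<u_2$. Uniformly for $u\in[u_1,u_2]$,
\[
n^{\gamma p-1}\,S_{n-s}g(u^{-p}t_n)\longrightarrow ac_\alpha^\gamma\,G_{\gamma/\alpha}(u).
\]
\end{lemma}

\begin{proof}
All asymptotics below are uniform in $u\in[u_1,u_2]$ and $0\le j<n$. Put $y:=u^{-p}t_n$ and choose $k$ with $z_{k+1}<y\le z_k$. Then $k\ge n$, and \eqref{z} gives $k=un+o(n)$. Since $u-j/n\ge u_1-1>0$, it follows that $k-j\sim n(u-j/n)$. As $z_{k-j+1}<T^jy\le z_{k-j}$, we get
\[
T^jy\sim c_\alpha n^{-p}(u-j/n)^{-p}.
\]
The expansion of $g$ at $0$ therefore yields
\[
n^{\gamma p-1}S_{n-s}g(y)=\frac{ac_\alpha^\gamma}{n}\sum_{j=0}^{n-s-1}(u-j/n)^{-\gamma p}+o(1).
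\]
These Riemann sums converge uniformly to the stated limit, because $(u,t)\mapsto(u-t)^{-\gamma p}$ is continuous on the compact set $[u_1,u_2]\times[0,1]$.
\end{proof}

\subsubsection*{Step 3: the limit law}

\begin{proof}[Proof of Theorem \ref{main}]
Set $G_{\gamma/\alpha}:=0$ on $(0,1]$, and let
\[
\Delta_n:=n^{\gamma p-1}S_ng-ac_\alpha^\gamma G_{\gamma/\alpha}(U_n),\qquad
\Omega_n:=\{\sigma_n\le K,\ u_1\le U_n\le u_2\}.
\]
Here $1<u_1<u_2$ and $K$ are fixed, with $K=0$ in case (a). We claim that $\sup_{\Omega_n}|\Delta_n|\to0$. For $x\in\Omega_n$ with $\sigma_n(x)=s$,
\[
S_ng(x)=S_sg(x)+S_{n-s}g\bigl(U_n(x)^{-p}t_n\bigr).
\]
Lemma \ref{riemann} applies to the second term, for each of the finitely many values of $s$. In case (a), the first term is absent. In case (b), let $0\le j<s$. The itinerary of $T^jx$ has a $1$ among its first $K$ letters, so $T^jx>z_K$. Since $\gamma p<1$,
\[
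n^{\gamma p-1}|S_sg(x)|\le n^{\gamma p-1}K\sup_{[z_K,1]}|g|\longrightarrow0 .
\]
This proves the claim.

By Lemma \ref{pareto}, for every $\varepsilon>0$ we now have
\[
\limsup_{n\to\infty}\mu_n^H(|\Delta_n|>\varepsilon)\le\limsup_{n\to\infty}\mu_n^H(\sigma_n>K)+\mathbb P\bigl(U\notin[u_1,u_2]\bigr).
\]
By Proposition \ref{tight}, the first term on the right is zero in case (a), and tends to zero as $K\to\infty$ in case (b). The second tends to zero as $u_1\downarrow1$ and $u_2\to\infty$. Hence $\Delta_n\to0$ in probability. Finally, $G_{\gamma/\alpha}$ is continuous on $(1,\infty)$ and $U>1$ almost surely, so Lemma \ref{pareto} gives $G_{\gamma/\alpha}(U_n)\longrightarrow_dG_{\gamma/\alpha}(U)$. The theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{bounded}}

\begin{proof}
Here $q=p>1$, and $|f(x)-f(0)|\lesssim x^\alpha$ on all of $[0,1]$. Put
\[
\Lambda_k:=\int_0^{z_k}\sum_{j=0}^{k-1}(T^jy)^\alpha\,dy,
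\]
so that $\Lambda_0=0$. If $0\le j<k\le r$ and $y\in(z_{r+1},z_r]$, then $(T^jy)^\alpha\le z_{r-j}^\alpha\lesssim1/(r-j)$. Hence, for $k\ge1$, \eqref{z} gives
\[
\Lambda_k\lesssim\sum_{r\ge k}r^{-p-1}\sum_{i=r-k+1}^r\frac1i
=\sum_{i\ge1}\frac1i\sum_{r=\max\{i,k\}}^{i+k-1}r^{-p-1}
\le\sum_{i\ge1}\max\{i,k\}^{-p-1}\lesssim k^{-p}.
\]
The middle inequality holds because the sum over $r$ has at most $i$ terms.

Since $\beta=0$, each $\rho_s$, including $\rho_0$, has density $O((s+1)^{-p-1})$. On $\{\sigma_n=s\}$, the first $s$ terms of $S_n|f-f(0)|$ contribute $O(s)$. Lemma \ref{entry} therefore gives
\begin{align*}
\mu_n^H\bigl(S_n|f-f(0)|\bigr)&\lesssim n^p\sum_{s=0}^n(s+1)^{-p-1}\bigl(s\,z_{n-s}+\Lambda_{n-s}\bigr)\\
&\lesssim n^p\sum_{s=0}^n(s+1)^{-p}(n-s+1)^{-p}\lesssim1,
\end{align*}
where the last sum is split at $n/2$.
\end{proof}

\subsection{Proof of Corollary \ref{bv}}

\begin{proof}
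For $s\ge1$, the density of $\rho_s$ at $y$ is the finite sum
\[
\sum_{|w|=s-1}\bigl(\1_{E_{s-1}^H}h\bigr)\bigl(\phi_{w1}(y)\bigr)\,\phi_{w1}'(y).
\]
As $y\downarrow0$, the point $\phi_{w1}(y)$ decreases to $\phi_w(1/2)>0$. The function $\1_{E_{s-1}^H}h$ has a right limit there, because $E_{s-1}^H$ is a finite union of intervals and $h$ has locally bounded variation. So $\rho_s((0,t])/t$ converges as $t\downarrow0$. By \eqref{rho} and dominated convergence, $J_\mu(t)=\mu([0,t])+bt+o(t)$ for a constant $b$. Now \eqref{murv} and \eqref{J} give $J_\mu(\lambda t)=\lambda J_\mu(t)+o(t)$ and $J_\mu(t)\asymp t$, which imply \eqref{jrv}.
\end{proof}

\section{Appendix}

\subsection{The range \texorpdfstring{$\alpha\ge1$}{alpha at least 1}}

For $\alpha\ge1$, the formula for $T$ still defines a map with two full, increasing, convex branches, and \eqref{z} still holds. The inequality $p>1$ was used only in the last estimate in the proof of Theorem \ref{bounded}. In particular, the term $n^{-1}\sum_{j\le n}j^{-p}$ in the proof of Proposition \ref{tight} tends to zero for every $p>0$. Therefore Theorems \ref{average} and \ref{main} and Corollary \ref{bv} hold for all $\alpha>0$, with the proofs given above.

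\begin{thebibliography}{99}

\bibitem{AFGNV} J. Atnip, G. Froyland, C. Gonz\'alez-Tokman, Y. Nakano, S. Vaienti, Conditional limit theorems in dynamical systems, arXiv:2611.23662 (2026).

\bibitem{BK} S. Brevitt, R. Klages, Does an intermittent dynamical system remain (weakly) chaotic after drilling in a hole?, arXiv:2507.06811 (2025).

\bibitem{BS} L. A. Bunimovich, Y. Su, Which subsets and when orbits prefer to visit in multidimensional non-Markovian non-uniformly expanding systems, arXiv:2412.04615 (2024).

\bibitem{CNW} J. Chover, P. Ney, S. Wainger, Functions of probability measures, \emph{J. Analyse Math.} 26 (1973), 255--302.

\bibitem{DF} M. F. Demers, B. Fernandez, Escape rates and singular limiting distributions for intermittent maps with holes, \emph{Trans. Amer. Math. Soc.} 368 (2016), 4907--4932.

\bibitem{Duvall} J. Duvall, Survivor-conditioned renewal laws and observable bounds for open intermittent maps, arXiv:2606.27488 (2026).

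\bibitem{Gouezel} S. Gou\"ezel, Central limit theorem and stable laws for intermittent maps, \emph{Probab. Theory Related Fields} 128 (2004), 82--122.

\bibitem{GO} L. J. Guibas, A. M. Odlyzko, String overlaps, pattern matching, and nontransitive games, \emph{J. Combin. Theory Ser. A} 30 (1981), 183--208.

\bibitem{LY} A. Lasota, J. A. Yorke, Exact dynamical systems and the Frobenius--Perron operator, \emph{Trans. Amer. Math. Soc.} 273 (1982), 375--384.

\bibitem{LSV} C. Liverani, B. Saussol, S. Vaienti, A probabilistic approach to intermittency, \emph{Ergodic Theory Dynam. Systems} 19 (1999), 671--685.

\bibitem{PY} G. Pianigiani, J. A. Yorke, Expanding maps on sets which are almost invariant: decay and chaos, \emph{Trans. Amer. Math. Soc.} 252 (1979), 351--366.

\bibitem{Su} Y. Su, Polynomial escape rates via maximal large deviations, arXiv:2404.09076 (2024).

\bibitem{WS} C. Wang, Y. Su, Conditional limit theorems for open intermittent dynamical systems, arXiv:2610.21175 (2026).

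\bibitem{Young} L.-S. Young, Recurrence times and rates of mixing, \emph{Israel J. Math.} 110 (1999), 153--188.

\end{thebibliography}

\end{document}
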